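\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.0cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rmrk}[theorem]{Remark}

\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Oc}{\mathcal{O}}
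\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}

\title[Non-hyperbolic subvarieties of the Siegel variety]{The largest non-hyperbolic subvarieties of the Siegel variety in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smallest codimension of a subvariety which is not of log general type in the Siegel modular variety of genus $g\geq 2$ in odd characteristic $p$. It is equal to $g$ if $p\geq 5$ and to $\max(2,g-1)$ if $p=3$. The subvarieties may have arbitrary singularities. For the lower bound, we show that a very unstable Hodge bundle produces a subgroup $\alpha_p$, and that the field of definition of this subgroup makes a positive contribution to the canonical class. The subvarieties that reach the bound are swept out by Moret-Bailly curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

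\subsection{History and motivation}
Fix an algebraically closed field $k$, a genus $g\geq 2$ and a level $N\geq 3$ invertible in $k$. We write $\Sh$ for the moduli space over $k$ of principally polarized abelian varieties of dimension $g$ with a symplectic level $N$ structure. It is smooth of dimension $d=g(g+1)/2$. Over the complex numbers, every subvariety of $\Sh$ is of log general type \cite{Zuo,Bru}. The proofs use the curvature of the Hodge metric.

From now on, $k$ has characteristic $p>0$. The statement is then false, since Moret-Bailly \cite{MB81} found complete rational curves in the Siegel threefold. Multiplying such a curve by the Siegel variety of genus $g-2$ gives a ruled subvariety of codimension $2g-2$. One is led to ask for the value of
\begin{multline*}
c(g,p)=\min\{\operatorname{codim}Z \ | \ Z\subset\Sh \text{ is a subvariety of positive dimension}\\ \text{which is not of log general type}\}.
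\end{multline*}

The closest earlier result is due to Alexandre \cite[Theorem 1]{Ale22}. If $p\geq g^2+3g+1$, a smooth subvariety of a toroidal compactification of $\Sh$ which meets the boundary in a normal crossing divisor and has codimension at most $g-1$ is of log general type. Three problems are raised in the introduction of \cite{Ale22}. The theorem is expected to hold for singular subvarieties. It is not known whether it holds for $p<g^2+3g+1$. Finally, hyperbolicity is expected to fail exactly in codimension $g$, and some evidence is given for $g=2$ and $g=3$.

Related results depend on the $p$-rank rather than on the codimension. The Hodge bundle is nef on curves of generic $p$-rank $g$ or $g-1$, by R\"ossler \cite{Ros} and Cheng \cite{Che} respectively. Baudin, Patakfalvi and Zhang \cite{BPZ} prove isotriviality theorems in the same range of $p$-ranks, and they show that the locus of $p$-rank at most $g-2$ is covered by rational curves. This locus has codimension $2$. It does not bound $c(g,p)$, because a uniruled variety can be of general type in characteristic $p$.

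\subsection{Main results}
Resolutions of singularities are not known to exist, so we say that a variety is of log general type when the log canonical class is big on each of its normal projective models (see definition \ref{def:model}). Our first result is a lower bound for $c(g,p)$.

\begin{theorem*}[Theorem \ref{th:lower}]
Let $Z\subset\Sh$ be a subvariety of codimension $c$. Assume that $p\geq5$ and $c<g$, or that $p=3$ and $c<\max(2,g-1)$. Then $Z$ is of log general type.
\end{theorem*}

Our second result is a construction, valid for every prime.

\begin{theorem*}[Theorem \ref{th:upper}]
Let $b$ be an integer with $0\leq b\leq g-2$ and $(p-1)b\leq2$. Then $\Sh$ contains a subvariety of codimension $g-b$ which is not of log general type. For $b=0$, it is birational to the product of a variety with $\mathbb P^1$.
\end{theorem*}

Together they answer the three problems above in odd characteristic.

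\begin{corollary*}
For every $g\geq2$, we have $c(g,p)=g$ if $p\geq5$, and $c(g,3)=\max(2,g-1)$.
\end{corollary*}

The expectation of \cite{Ale22} is phrased in terms of an exceptional locus of codimension $g$. It has to be read as a statement on individual subvarieties, because the union of those that we construct is dense in a subvariety of codimension $2$. We do not determine $c(g,2)$, for which we only obtain
\begin{equation*}
(g-1)/2\leq c(g,2)\leq\max(2,g-2).
\end{equation*}

\subsection{Overview of the strategy}
Let $(X,D)$ be a model of $Z$ with function field $K$. To prove that $K_X+D$ is big, we prove that it has positive degree for every notion of degree which is non-negative on effective divisors and positive on big ones. We fix such a degree, and we denote by $\lambda$ the degree of the Hodge bundle $E$ and by $e_1$ its largest slope over the perfect closure of $K$. The log cotangent sheaf of $X$ is generically a quotient of $\Sym^2E$. If $e_1\leq\lambda$, this is enough to conclude.

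If $e_1>\lambda$, the same estimate only covers the codimensions $c<g-(g+1)/p$. In this case we show that the generic abelian variety $A$ contains a subgroup $\alpha_p$ whose Lie algebra has degree $\nu=e_1/p$. It is defined over a purely inseparable extension $L$ of $K$, and we compute the canonical degree in two steps. First, $\Omega^1_{L/K}$ has dimension at least $g-c$, and each of these directions adds about $(p-1)\nu$ when we go down from $L$ to $K$. Second, over $L$ we have the Kodaira--Spencer map of $A/\alpha_p$, whose Hodge bundle has much smaller slopes. It accounts for all the very negative directions of $\Sym^2E$ but one, of degree $-2\nu$. The main term of the resulting inequality is
\begin{equation*}
\big((p-1)(g-c)-2\big)\nu,
\end{equation*}
and the other terms can be controlled when $p$ is odd.

For the construction, we start from the $\mathbb P^1$-bundle formed by the Moret-Bailly curves of $p$-rank $g-2$. Its map to $\Sh$ is purely inseparable onto its image, and the differential has a kernel of rank $g-2$. We cut the base of the bundle with $g-2-b$ equations, chosen so that what remains of this kernel is $\Oc(-1)^{\oplus b}$ on each fibre. The canonical class of the image then has degree $(p-1)b-2$ on the fibres.

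\subsection{Organization of the paper}
Section \ref{sec:slopes} sets up the slope theory, and section \ref{sec:insep} describes how the log canonical degree changes in an inseparable extension. Section \ref{sec:siegel} collects the facts on Siegel varieties that we use. In section \ref{sec:isog}, we bound the slopes of Hodge bundles and we construct the subgroup $\alpha_p$. The two theorems are proved in sections \ref{sec:lower} and \ref{sec:upper}.

\section{Recollection on slopes}\label{sec:slopes}
The material of this section is a variant of slope theory for movable classes \cite{CP,GKP} and over adelic curves \cite{CM}. We include the proofs, since we need it for Weil divisors and over a perfect closure.

Varieties are integral and subvarieties are closed. Let $X$ be a normal projective variety of positive dimension over $k$ with function field $K$. The letter $v$ denotes a prime divisor of $X$ or the associated valuation. A Weil divisor is \emph{big} if a positive multiple of it is linearly equivalent to the sum of an ample divisor and an effective divisor.

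\begin{definition}
A weight on $X$ is a homomorphism $\alpha:\Cl(X)\rightarrow\mathbb R$ which is non-negative on effective classes and positive on big classes.
\end{definition}

\begin{lemma}\label{lem:weight}
If a Weil divisor $\Delta$ is not big, there is a weight $\alpha$ with $\alpha(\Delta)\leq0$.
\end{lemma}
\begin{proof}
Fix an ample divisor $H$. For $x\in\Cl(X)_{\mathbb Q}$, let $\tau(x)$ be the infimum of the rational numbers $t$ such that $tH-x$ is $\mathbb Q$-effective. The function $\tau$ is finite and sublinear, and $\tau(-\Delta)\geq0$ because $\Delta$ is not big. The Hahn--Banach theorem gives a $\mathbb Q$-linear form $\alpha\leq\tau$ with real values and $\alpha(-\Delta)=\tau(-\Delta)$. If $x$ is effective, then $\alpha(-x)\leq\tau(-x)\leq0$. Moreover $\alpha(-H)\leq-1$, so $\alpha$ is positive on big classes.
\end{proof}

We fix a weight $\alpha$. Let $\K$ be the perfect closure of $K$. Each $v$ extends uniquely to $\K$, with valuation ring $\Oc_v$, and we have $\sum_v\alpha(v)v(f)=0$ for all $f\in\K^\times$.

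\begin{definition}
A bundle is a finite dimensional $\K$-vector space $W$ with a free $\Oc_v$-lattice $W_v$ for each $v$, such that a basis of $W$ is a basis of $W_v$ for almost all $v$. A morphism is a linear map which sends lattices into lattices. The degree of $W$ is
\begin{equation*}
\deg W=\sum_v\alpha(v)\,v(s/s_v),
\end{equation*}
where $s$ is a basis of $\det W$ and $s_v$ is a basis of $\det W_v$.
\end{definition}

The words injective and surjective refer to the underlying linear maps. Subspaces, quotients, duals and tensor constructions carry the induced lattices. These are free because $\Oc_v$ is a valuation ring. We have $\deg W=\deg S+\deg W/S$ for a subspace $S$, and $\deg W\leq\deg W'$ if there is a bijective morphism $W\rightarrow W'$. The Frobenius twist $W\mapsto W^{(p)}$ multiplies degrees by $p$. It induces a bijection on subspaces because $\K$ is perfect.

The slope of $W\neq0$ is $\deg W/\dim W$. A complete flag of $W$ shows that the slopes of the subspaces have a finite supremum $\mu_{\max}(W)$. We say that $W$ is semistable if its slope is $\mu_{\max}(W)$.

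\begin{proposition}
Every bundle has a unique filtration whose graded pieces are semistable with strictly decreasing slopes.
\end{proposition}
\begin{proof}
The usual construction applies once we know that $\mu=\mu_{\max}(W)$ is attained. The largest dimension $r$ of a subspace of slope $>\mu-2\varepsilon$ does not depend on $\varepsilon>0$ when $\varepsilon$ is small. If $S$ and $S'$ have dimension $r$ and slope $>\mu-\varepsilon$, the inequality $\deg(S+S')\geq\deg S+\deg S'-\deg(S\cap S')$ shows that $S+S'$ has slope $>\mu-2\varepsilon$. Hence $S=S'$, and this subspace has slope $\mu$.
\end{proof}

We call slopes of $W$ the slopes $s_1\geq s_2\geq\cdots$ of the graded pieces, each repeated according to its dimension. A subspace of dimension $r$ has degree at most $s_1+\cdots+s_r$. We write $W_{\geq0}$ for the step of the filtration made of the non-negative slopes. It is preserved by morphisms. With $x^+=\max(x,0)$, we set
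\begin{equation*}
\deg^+W=\sum_is_i^+,\qquad\deg^-W=\sum_i(-s_i)^+.
\end{equation*}
Then $\deg^+W$ is the largest degree of a subspace and $-\deg^-W$ is the smallest degree of a quotient. In particular, for a surjective morphism $W\rightarrow W'$ we have
\begin{equation}\label{eq:quot}
-\deg W'\leq\deg^-W'\leq\deg^-W.
\end{equation}

The next result is the tensor product theorem, and the proof is that of Ramanan and Ramanathan \cite{RR}.

\begin{proposition}\label{prop:tensor}
Let $(s_i)$ and $(s'_j)$ be the slopes of $W$ and $W'$. The slopes of $W\otimes W'$ are the $s_i+s'_j$, and the slopes of $\Sym^2W$ are the $s_i+s_j$ with $i\leq j$.
\end{proposition}
\begin{proof}
We first show that a line $\K w\subset W_1\otimes\cdots\otimes W_m$ has degree at most $\sum_i\mu_{\max}(W_i)$. The vector $w$ is unstable for $\prod_i\GL(W_i)$. As $\K$ is perfect, it has an optimal cocharacter defined over $\K$ for the standard norm \cite[Theorem 4.2]{Kem}. Write $W_i=\bigoplus_aW_{i,a}$ for the eigenspace decomposition, filter $W_i$ by the subspaces $W_i^{\geq a}$, and let $\bar w$ be the non-zero component of $w$ of lowest degree in the induced grading. By \cite[Proposition 1.12]{RR}, there are a rational number $\gamma>0$ and a homogeneous polynomial $\Phi$ of degree $r>0$ on this graded piece such that $\Phi(\bar w)\neq0$ and
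\begin{equation*}
\Phi(ux)=\prod_{i,a}\det(u_{i,a})^{\gamma a}\,\Phi(x)\qquad\text{for }u\in\prod_{i,a}\GL(W_{i,a}).
\end{equation*}
Taking scalar matrices for the $u_{i,a}$, we see that $a\geq0$ if $W_{i,a}\neq0$, and that $\sum_a\gamma a\dim W_{i,a}=r$ for each $i$. In any bases of the $W_{i,a}$, the space of these semi-invariants is defined over $\mathbb F_p$, so we may assume that $\Phi$ has coefficients in $\mathbb F_p$. Using bases of the lattices adapted to the filtrations, we see that $\Phi$ defines a non-zero morphism $(\K w)^{\otimes r}\rightarrow\bigotimes_{i,a}\det(\gr^aW_i)^{\otimes\gamma a}$. Therefore
\begin{equation*}
r\deg\K w\leq\sum_{i,a}\gamma a\deg\gr^aW_i\leq r\sum_i\mu_{\max}(W_i),
\end{equation*}
where the second inequality follows by Abel summation from $\deg W_i^{\geq a}\leq\mu_{\max}(W_i)\dim W_i^{\geq a}$.

If $S\subset W\otimes W'$ has dimension $r$, antisymmetrization gives an injective morphism $\det S\rightarrow(W\otimes W')^{\otimes r}$. Hence a tensor product of semistable bundles is semistable. If $W$ is semistable, so is $\Sym^2W$, because it is a quotient of $W\otimes W$ with the same slope. The general case follows by filtering $W$ and $W'$.
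\end{proof}

\begin{corollary}\label{cor:tensor}
Let $W$ be a bundle with slopes $(s_i)$.
\begin{enumerate}
\item For every bundle $W'$, we have $\deg^-(W\otimes W')\leq\dim W'\cdot\deg^-W+\dim W\cdot\deg^-W'$.
\item If $S\subset\Sym^2W$ has dimension $r$, then $\deg S\leq(r+1)\deg^+W$.
\item For the same $S$ and every $t\in\mathbb R$, we have $\deg S\leq rt+\sum_{i\leq j}(s_i+s_j-t)^+$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first point follows from $(x+y)^+\leq x^++y^+$. The degree of $S$ is bounded by the sum of $s_i+s_j$ over $r$ distinct pairs $i\leq j$. This gives (3). It also gives (2), since an index occurs at most $r+1$ times in these pairs.
\end{proof}

\section{Log differentials and inseparable extensions}\label{sec:insep}

\begin{definition}\label{def:model}
Let $Z$ be a quasi-projective variety. A model of $Z$ is a normal projective variety $X$ with an open subset $X^\circ$ and a proper birational morphism $X^\circ\rightarrow Z$. We denote it by $(X,D)$, where $D$ is the sum of the prime divisors contained in $X-X^\circ$. We say that $Z$ is of log general type if $K_X+D$ is big for every model.
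\end{definition}

\begin{rmrk}
Assume that $Z$ has a smooth model whose boundary is a normal crossing divisor. Its log pluricanonical forms are log pluricanonical forms on every other model, so we recover the usual definition.
\end{rmrk}

Let $\rho:X_1\rightarrow X_2$ be a finite surjective morphism of normal varieties with $k(X_1)^p\subset k(X_2)$, and let $\Fc$ be the sheaf of vector fields on $X_1$ that kill $k(X_2)$. We use the canonical class formula of \cite{RS} and \cite[Corollary 3.4]{Eke},
\begin{equation}\label{eq:ekedahl}
\rho^*K_{X_2}\sim K_{X_1}-(p-1)c_1(\Fc).
\end{equation}
It is a statement on Weil divisors, so it follows from the smooth case.

We fix a model $(X,D)$ and a weight $\alpha$ on $X$. Let $L\subset\K$ be a finite extension of $K$. The rings $R_v=\Oc_v\cap L$ are the local rings in codimension one of the normalization of $X$ in $L$.

\begin{definition}
We denote by $\Omega_L$ the bundle $\Omega^1_{L/k}\otimes_L\K$ whose lattice at $v$ is generated by $\Omega^1_{R_v/k}$, together with $dt/t$ for a uniformizer $t$ of $R_v$ if $v$ is a component of $D$. We set $\kappa(L)=\deg\Omega_L$.
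\end{definition}

Thus $\kappa(K)=\alpha(K_X+D)$. A space of derivations of $L$ is seen as a subspace of $\Omega_L^\vee$ by extending scalars to $\K$.

\begin{proposition}\label{prop:insep}
Let $K\subset L'\subset L$ with $L^p\subset L'$. Then
\begin{equation*}
\kappa(L')=\kappa(L)-(p-1)\deg\Der(L/L').
\end{equation*}
\end{proposition}
\begin{proof}
For $D=0$, this is \eqref{eq:ekedahl}. We compute the effect of adding a component $v$ to $D$. Let $R'\subset R$ be the two valuation rings. The extension is finite, and its ramification index is $1$ or $p$.

In the first case, we choose a common uniformizer $t$. Both $\kappa(L)$ and $\kappa(L')$ increase by $\alpha(v)v(t)$. The lattice of $\Der(L/L')$ does not change because these derivations kill $t$.

In the second case, let $t$ be a uniformizer of $R$. Then $\kappa(L')-\kappa(L)$ increases by $(p-1)\alpha(v)v(t)$. The element $t$ and lifts of a $p$-basis of the residual extension form a $p$-basis of $R$ over $R'$. Hence the map $\Der(R/R')\rightarrow R/tR$, $\partial\mapsto\partial t$, is surjective. Its kernel is the logarithmic lattice, so $\deg\Der(L/L')$ decreases by $\alpha(v)v(t)$.
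\end{proof}

\section{Recollection on Siegel varieties}\label{sec:siegel}
Let $B$ be an abelian scheme over a smooth $k$-variety or over a function field. We write $E_B$ for its Hodge bundle, which is the dual of $\Lie B$. The Verschiebung induces a map $V:E_B\rightarrow E_B^{(p)}$, dual to the $p$-operation of $\Lie B$. Over a field, the stable rank of $V$ is the $p$-rank of $B$ and the dimension of its kernel is the $a$-number.

The Gauss--Manin connection and the duality between $H^1_{\dR}(B)$ and $H^1_{\dR}(B^\vee)$ define the Kodaira--Spencer map
\begin{equation*}
\KS_B:E_B\otimes E_{B^\vee}\rightarrow\Omega^1,\qquad\KS_B(x,y)=\langle\nabla x,y\rangle.
\end{equation*}
We refer to \cite[Chap. III, sect. 9]{FC} for its properties. A tangent vector is orthogonal to the image of $\KS_B$ if and only if it induces the trivial deformation of $B$. A polarization turns $\KS_B$ into a symmetric pairing. For a homomorphism $f:B\rightarrow B'$, we have
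\begin{equation}\label{eq:funct}
\KS_B(f^*x,y)=\KS_{B'}(x,f^{\vee*}y)\qquad\text{for }x\in E_{B'},\ y\in E_{B^\vee}.
\end{equation}

\begin{proposition}\label{prop:tor}
There is a smooth projective toroidal compactification $\Sh^{\tor}$ with normal crossing boundary $D_\infty$ over which the universal abelian scheme extends to a semi-abelian scheme. Let $E$ be its Hodge bundle.
\begin{enumerate}
\item The Kodaira--Spencer map extends to an isomorphism $\Sym^2E\simeq\Omega^1_{\Sh^{\tor}}(\log D_\infty)$.
\item The line bundle $\det E$ is the pullback of an ample line bundle on the minimal compactification.
\item The bundle $H^1_{\dR}$ extends to a vector bundle $\Hc$ in an exact sequence $0\rightarrow E\rightarrow\Hc\rightarrow E^\vee\rightarrow0$. The Frobenius induces a map $(E^\vee)^{(p)}\rightarrow\Hc$. Over $\Sh$, this map is an isomorphism onto the conjugate filtration, which is the kernel of $V:\Hc\rightarrow\Hc^{(p)}$.
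\end{enumerate}
\end{proposition}
\begin{proof}
See \cite[Chap. IV--VI]{FC}. For (3), see also \cite[Theorem 2.15]{Lan} and \cite[Theorem 6.2.1]{GK}.
\end{proof}

\begin{proposition}[{\cite[Theorem 4.1]{NO}}]\label{prop:NO}
The locus of $p$-rank at most $g-2$ in $\Sh$ has pure codimension $2$. Its generic points have $p$-rank $g-2$ and $a$-number $1$.
\end{proposition}

\begin{notation}\label{not:main}
Until the end of section \ref{sec:lower}, we fix a subvariety $Z\subset\Sh$ of positive dimension and codimension $c$, a model $(X,D)$ of $Z$ and a weight $\alpha$ on $X$. We denote by $A$ the universal abelian variety over $K=k(Z)$ and we identify it with its dual.

An abelian variety $B$ over a subfield of $\K$ containing $K$ is \emph{admissible} if it is related to $A$ by an isogeny of $p$-power degree. Its dual is then admissible. It has semistable reduction at every $v$ and good reduction outside $D$. The N\'eron models make $E_B\otimes\K$ into a bundle, again denoted by $E_B$, which does not depend on the field of definition. The map $V$ and the maps induced by homomorphisms are morphisms of bundles. We set
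\begin{equation*}
h(B)=\deg E_B,\qquad E=E_A,\qquad\lambda=h(A).
\end{equation*}
\end{notation}

\begin{proposition}\label{prop:adm}
We have $\lambda>0$. If $B$ is admissible and defined over a finite extension $L\subset\K$ of $K$, then $h(B)=h(B^\vee)\geq0$ and $\KS_B:E_B\otimes E_{B^\vee}\rightarrow\Omega_L$ is a morphism of bundles.
\end{proposition}
\begin{proof}
On the normalized graph of $X\dashrightarrow\Sh^{\tor}$, the line bundle $\det E$ is big by proposition \ref{prop:tor}. Its pushforward to $X$ is a big class of weight $\lambda$, so $\lambda>0$.

The varieties $B$ and $B^\vee$ extend to semi-abelian schemes outside a subset of codimension $2$ of the normalization of $X$ in $L$. By \cite[Chap. IX, Lemme 2.4]{MB85}, the determinants of their Hodge bundles differ by a torsion line bundle, so $h(B)=h(B^\vee)$.

By Zarhin's trick, $\tilde B=(B\times B^\vee)^4$ has a principal polarization. Its $N$-torsion is rational, so it defines an $L$-point of the Siegel variety of genus $8g$. This point extends to an $R_v$-point of the toroidal compactification, which avoids the boundary if $v$ is not a component of $D$. By proposition \ref{prop:tor}, $\KS_{\tilde B}$ is a morphism and $8h(B)=h(\tilde B)\geq0$. By \eqref{eq:funct}, $\KS_B$ is the restriction of $\KS_{\tilde B}$ to a direct summand.
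\end{proof}

\section{Isogenies and slopes of the Hodge bundle}\label{sec:isog}

\subsection{The negative part}
Let $B$ be admissible. A subspace $S\subset E_B$ is \emph{$V$-stable} if $V(S)\subset S^{(p)}$. Its annihilator is then a $p$-Lie subalgebra of $\Lie B$. It corresponds to a subgroup $G_S$ of the Frobenius kernel $B[F]$, with cotangent space $E_B/S$.

\begin{lemma}\label{lem:isog}
Let $S\subset E_B$ be $V$-stable and put $B'=B/G_S$. Write $B\xrightarrow{\phi}B'\xrightarrow{\psi}B^{(p)}$ for the factorization of the Frobenius. Then $\im\phi^*=S$, $\ker\psi^*=S^{(p)}$ and
\begin{equation*}
h(B')=h(B)+(p-1)\deg(E_B/S).
\end{equation*}
\end{lemma}
\begin{proof}
We work over a finite extension of $K$ where $B$ and $S$ are defined. Let $\mathcal B$ be the semi-abelian model of $B$ over $R_v$. The annihilator of $S$ in $\Lie\mathcal B$ defines a finite flat subgroup $\mathcal G\subset\mathcal B[F]$, and $\mathcal B/\mathcal G$ is the semi-abelian model of $B'$. On lattices, the cokernels of $\phi^*$ and $\psi^*$ are the cotangent modules of $\mathcal G$ and $\mathcal B[F]/\mathcal G$. These groups are finite flat of height at most one, so the two modules are free, of ranks $g-\dim S$ and $\dim S$.

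Hence $\phi^*$ maps the lattice of $E_{B'}$ onto the lattice of $S$. Since $\phi^*\psi^*=0$, the map $\psi^*$ sends the lattice of $E_B^{(p)}$ onto the lattice of $\ker\phi^*$. Since $\phi^{(p)}\psi$ is the Frobenius of $B'$, the kernel of $\psi^*$ contains $S^{(p)}$, and the dimensions are equal. We get a sequence
\begin{equation*}
0\rightarrow(E_B/S)^{(p)}\rightarrow E_{B'}\rightarrow S\rightarrow0
\end{equation*}
which is exact on all lattices. The formula follows.
\end{proof}

Dividing by the positive part of the Lie algebra is a technique used over curves by R\"ossler \cite{Ros} and Yuan \cite{Yua}. It gives the following bound. In \cite{Ale22}, the corresponding role is played by the positivity of automorphic line bundles on the flag bundle, which is deduced from generalized Hasse invariants in \cite{Ale25}, following Brunebarbe, Goldring, Koskivirta and Stroh.

\begin{proposition}\label{prop:neg}
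For every admissible $B$, we have
\begin{equation*}
\deg^-E_B\leq\frac{h(B)}{p-1},\qquad\deg^+E_B\leq\frac{p\,h(B)}{p-1}.
\end{equation*}
\end{proposition}
\begin{proof}
The subspace $S=(E_B)_{\geq0}$ is $V$-stable because $(E_B^{(p)})_{\geq0}=S^{(p)}$. By lemma \ref{lem:isog} and proposition \ref{prop:adm}, we have $0\leq h(B/G_S)=h(B)-(p-1)\deg^-E_B$. The second inequality follows from $\deg^+E_B=h(B)+\deg^-E_B$.
\end{proof}

\subsection{The destabilizing subgroup}
Let $e_1\geq\cdots\geq e_g$ be the slopes of $E$.

\begin{proposition}\label{prop:alpha}
Assume that $e_1>\lambda$ and put $\nu=e_1/p$. There is an isogeny $q:B\rightarrow A$ over $\K$ with kernel $\alpha_p$ and with the following properties. Let $\pi:A\rightarrow B^\vee$ be its dual, and set
\begin{equation*}
\ell=\ker(q^*:E\rightarrow E_B),\qquad S=\im(\pi^*:E_{B^\vee}\rightarrow E),\qquad Q=E/S.
\end{equation*}
\begin{enumerate}
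\item The lines $\ell$ and $Q$ have degrees $p\nu$ and $-\nu$, and $\ell\subset S$.
\item We have $0\leq h(B)=\deg(S/\ell)<\nu$.
\item The $p$-rank of $A$ is at most $g-2$.
\end{enumerate}
\end{proposition}
\begin{proof}
By proposition \ref{prop:neg}, we have $\deg^+E\leq2\lambda<2e_1$. Hence the first step of the slope filtration of $E$ is a line $\ell$ of degree $e_1$.

We claim that $V(\ell)=0$. Otherwise $\ell$ is not contained in the conjugate filtration, and proposition \ref{prop:tor} gives an injective morphism
\begin{equation*}
\ell\oplus\big((E^\vee)_{\geq0}\big)^{(p)}\rightarrow\Hc.
\end{equation*}
The source has degree $e_1+p\deg^-E$. Every subspace of $\Hc$ has degree at most $\deg^+E+\deg^+E^\vee=\lambda+2\deg^-E$. This gives $e_1\leq\lambda$, a contradiction.

In particular $\ell$ is $V$-stable, and the kernel $A[F]/G_\ell$ of $\psi:A/G_\ell\rightarrow A^{(p)}$ is isomorphic to $\alpha_p$. As $\K$ is perfect, we can write $\psi=q^{(p)}$ for an isogeny $q:B\rightarrow A$ with kernel $\alpha_p$. Lemma \ref{lem:isog} gives $\ker q^*=\ell$ and $p\,h(B)=\lambda+(p-1)(\lambda-e_1)$, that is
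\begin{equation*}
h(B)=\lambda-(p-1)\nu.
\end{equation*}
The kernel of $\pi$ is the Cartier dual of $\ker q$, so it is also isomorphic to $\alpha_p$. Its cotangent space is $Q$, and the same lemma gives $h(B^\vee)=\lambda+(p-1)\deg Q$. Since $h(B)=h(B^\vee)$, we get $\deg Q=-\nu$. The morphism $\ell\rightarrow Q$ vanishes for degree reasons, which proves (1).

We have $\deg(S/\ell)=\lambda-p\nu+\nu=h(B)$, and $\lambda<p\nu$ gives (2). Finally, $V$ vanishes on $\ell$ and on $Q$, so its stable rank is at most $\dim S/\ell=g-2$.
\end{proof}

\section{Hyperbolicity in small codimension}\label{sec:lower}
Since $Z$ is a subvariety of $\Sh$, the Kodaira--Spencer map is a surjective morphism
\begin{equation}\label{eq:KS}
\Sym^2E\rightarrow\Omega_K
\end{equation}
whose kernel $M$ has dimension $c$. As $\deg\Sym^2E=(g+1)\lambda$, we have
\begin{equation}\label{eq:first}
\kappa(K)\geq(g+1)\lambda-\deg M.
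\end{equation}

\subsection{The case $e_1\leq\lambda$}

\begin{proposition}\label{prop:case1}
If $p\geq3$, $c\leq g-1$ and $e_1\leq\lambda$, then $\kappa(K)\geq\lambda/2$.
\end{proposition}
\begin{proof}
By proposition \ref{prop:neg}, the point $(e_1^+,\dots,e_g^+)$ lies in the polytope
\begin{equation*}
\Big\{x\in\mathbb R^g\ \Big|\ 0\leq x_i\leq\lambda,\ \sum_ix_i\leq3\lambda/2\Big\}.
\end{equation*}
Up to permutation, its vertices are $0$, $(\lambda,0,\dots,0)$ and $(\lambda,\lambda/2,0,\dots,0)$. The function $\sum_{i\leq j}(x_i+x_j-\lambda)^+$ is convex, is non-decreasing in each variable, and is at most $3\lambda/2$ at these vertices. Corollary \ref{cor:tensor} (3) with $t=\lambda$ gives $\deg M\leq(c+3/2)\lambda$, and we conclude with \eqref{eq:first}.
\end{proof}

\subsection{The case $e_1>\lambda$}
In this subsection, we assume that $e_1>\lambda$ and $c\leq g-1$, and we use the notation of proposition \ref{prop:alpha}. We set $E'=S/\ell$ and $\delta=h(B)/(p-1)$, so that
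\begin{equation}\label{eq:delta}
0\leq(p-1)\delta<\nu.
\end{equation}
The bundle $E_{B^\vee}$ surjects onto $S$ and $E'$. The bundle $E_B$ surjects onto $U=E_B/q^*S$, which has dimension $2$. Proposition \ref{prop:neg} and \eqref{eq:quot} give
\begin{equation}\label{eq:small}
\deg^-E_{B^\vee}\leq\delta,\qquad\deg^-S\leq\delta,\qquad\deg^-U\leq\delta,\qquad\deg^+E'=h(B)+\deg^-E'\leq p\delta.
\end{equation}

Let $L\subset\K$ be the field of definition over $K$ of the hyperplane $S\subset E$. The group $\ker\pi=G_S$ is defined over $L$, and so are $\pi$, $B$, $q$ and $\ell$. We set $b=\dim_L\Omega^1_{L/K}$. We first compare $\kappa(K)$ with $\kappa(L)$.

\begin{lemma}\label{lem:down}
We have $b\leq g-1$, every subspace of $\Der(L/K)$ has degree $\leq0$, and
\begin{equation*}
\kappa(K)\geq\kappa(L)+(p-1)(b\nu-\delta).
\end{equation*}
\end{lemma}
\begin{proof}
For $i\geq0$, the field $L_i=K\cdot L^{p^i}$ is the field of definition of $S^{(p^i)}\subset E^{(p^i)}$. We have $L_0=L$ and $L_i=K$ for large $i$. Put $\Fc_i=\Der(L_i/K)=\Der(L_i/L_{i+1})$.

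The space $E^{(p^i)}$ and its lattices are defined over $K$. Hence $\Fc_i$ acts on the coordinates in a $K$-basis, and a derivation that preserves $\Oc_v\cap L_i$ preserves the lattice at $v$. The second fundamental form, which sends $\partial$ to the map $x\mapsto\partial x\bmod S^{(p^i)}$, is therefore a morphism of bundles
\begin{equation*}
\Fc_i\rightarrow(S^\vee\otimes Q)^{(p^i)}.
\end{equation*}
It is injective, since a derivation in its kernel kills the affine coordinates of the hyperplane, which generate $L_i$ over $K$. In particular $b\leq g-1$.

By \eqref{eq:small}, a subspace of $S^\vee\otimes Q$ of dimension $r$ has degree at most $\delta-r\nu$. By \eqref{eq:delta}, this is negative for $r\geq1$. Hence all the subspaces of all the $\Fc_i$ have degree $\leq0$, and $\deg\Fc_0\leq\delta-b\nu$. We conclude by applying proposition \ref{prop:insep} to each extension $L_i/L_{i+1}$.
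\end{proof}

Next, the codimension of $Z$ forces $b$ to be large.

\begin{lemma}\label{lem:rank}
The map $\KS_A:\Sym^2E\rightarrow\Omega_L$ factors through $\Sym^2(E/\ell)$. The kernel of the induced map has dimension $u=b-(g-c)$. In particular $u\geq0$.
\end{lemma}
\begin{proof}
The isogeny $q$ is defined over $L$ and has degree $p$. By Dieudonn\'e theory, the kernel of $q^*:H^1_{\dR}(A/L)\rightarrow H^1_{\dR}(B/L)$ is a line, so it is equal to $\ell$. Hence $\ell$ is stable under the Gauss--Manin connection. As $\ell\subset E$, the map $\KS_A$ kills the subspace $\ell\cdot E$, which has dimension $g$.

On the other hand, $\KS_A$ is the composition of \eqref{eq:KS} with $\Omega_K\rightarrow\Omega_L$. The last two spaces have the same dimension and the cokernel has dimension $b$. Hence the kernel of $\KS_A$ has dimension $c+b$.
\end{proof}

\begin{lemma}\label{lem:up}
Put $\epsilon=\min(u,1)$. Then
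\begin{equation*}
\kappa(L)\geq\big((g-1)(p-1)-\epsilon(u+1)p-(g+2)\big)\delta-2\nu.
\end{equation*}
\end{lemma}
\begin{proof}
By \eqref{eq:funct}, we have
\begin{equation}\label{eq:compare}
\KS_A(\pi^*x,y)=\KS_{B^\vee}(x,q^*y)\qquad\text{for }x\in E_{B^\vee},\ y\in E.
\end{equation}
Hence the image of $\KS_{B^\vee}$ contains $\KS_A(S\otimes E)$, and we have a filtration $W_1\subset W_2\subset W_3\subset\Omega_L$ with
\begin{equation*}
W_1=\KS_A(S\otimes S),\qquad W_2=\im\KS_{B^\vee},\qquad W_3=W_2+\im\KS_A.
\end{equation*}
We bound the degrees of the four graded pieces.

By lemma \ref{lem:rank}, there is a surjective morphism $\Sym^2E'\rightarrow W_1$ whose kernel has dimension at most $u$. The source has degree $(g-1)\deg E'=(g-1)(p-1)\delta$. Corollary \ref{cor:tensor} (2) and \eqref{eq:small} give
\begin{equation*}
\deg W_1\geq(g-1)(p-1)\delta-\epsilon(u+1)p\delta.
\end{equation*}

By \eqref{eq:compare}, the morphism $\KS_{B^\vee}$ sends $E_{B^\vee}\otimes q^*S$ to $W_1$. It induces a surjective morphism $E_{B^\vee}\otimes U\rightarrow W_2/W_1$. Corollary \ref{cor:tensor} (1) and \eqref{eq:small} give
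\begin{equation*}
\deg W_2/W_1\geq-(g+2)\delta.
\end{equation*}

The map $\KS_A$ induces a surjective morphism $Q^{\otimes2}\rightarrow W_3/W_2$, so $\deg W_3/W_2\geq-2\nu$.

Finally, $W_3$ contains the image of $\Omega_K$. Hence $\Omega_L/W_3$ is the dual of a subspace of $\Der(L/K)$, and its degree is non-negative by lemma \ref{lem:down}.
\end{proof}

\begin{proposition}\label{prop:case2}
If $p\geq3$, $e_1>\lambda$ and $(p-1)(g-c)\geq4$, then $\kappa(K)>0$.
\end{proposition}
\begin{proof}
Lemmas \ref{lem:down} and \ref{lem:up} give
\begin{equation*}
\kappa(K)\geq\big((p-1)b-2\big)\nu+\big((g-2)(p-2)-4-\epsilon(u+1)p\big)\delta.
\end{equation*}
Since $b=g-c+u$, the coefficient of $\nu$ is at least $2+(p-1)u$. Using $\nu>(p-1)\delta\geq0$ and $2(p-1)\geq4$, we obtain the strict inequality
\begin{equation*}
\kappa(K)>\theta\delta,\qquad\theta=u(p-1)^2-\epsilon(u+1)p+(g-2)(p-2).
\end{equation*}
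It remains to check that $\theta\geq0$. This is clear if $u=0$. If $u\geq1$, the inequality $(p-1)^2>p$ gives
\begin{equation*}
\theta\geq(p-1)^2-2p+(g-2)(p-2).
\end{equation*}
The right-hand side is positive for $p\geq5$, and it equals $g-4$ for $p=3$. In the latter case $g-c\geq2$, so lemma \ref{lem:down} gives $g-1\geq b=g-c+u\geq3$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{th:lower}
Let $Z\subset\Sh$ be a subvariety of codimension $c$. Assume that $p\geq5$ and $c<g$, or that $p=3$ and $c<\max(2,g-1)$. Then $Z$ is of log general type.
\end{theorem}
\begin{proof}
In both cases $c\leq g-1$. Let $(X,D)$ be a model of $Z$. By lemma \ref{lem:weight}, it is enough to show that $\kappa(K)=\alpha(K_X+D)$ is positive for every weight $\alpha$. If $e_1\leq\lambda$, this follows from proposition \ref{prop:case1}. If $e_1>\lambda$, propositions \ref{prop:alpha} (3) and \ref{prop:NO} give $c\geq2$. For $p=3$, the hypothesis then reads $c\leq g-2$. Hence $(p-1)(g-c)\geq4$ in both cases, and proposition \ref{prop:case2} applies.
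\end{proof}

\begin{rmrk}
For every $p$, corollary \ref{cor:tensor} (2) and proposition \ref{prop:neg} give $\deg M\leq(c+1)p\lambda/(p-1)$. By \eqref{eq:first}, $Z$ is of log general type as soon as $c<g-(g+1)/p$. This proves $c(g,2)\geq(g-1)/2$.
\end{rmrk}

\section{Construction of non-hyperbolic subvarieties}\label{sec:upper}
In this section, $p$ is any prime and Hodge bundles are vector bundles in the usual sense.

\subsection{The family of Moret-Bailly curves}
Consider the fine moduli scheme of abelian varieties $B$ of dimension $g$ with a level $N$ structure and a polarization $\mu:B\rightarrow B^\vee$ of degree $p^2$. Let $\mathcal T$ be the reduced locally closed subscheme where $\ker\mu\simeq\alpha_p^2$ and $B$ has $p$-rank $g-2$. Over $\mathcal T$, we set
\begin{equation*}
E'=\im(\mu^*:E_{B^\vee}\rightarrow E_B),\qquad U=E_B/E'.
\end{equation*}
The sheaf $U$ is the cotangent bundle of $\ker\mu$. It is locally free of rank $2$ and $V$ vanishes on it.

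Let $P\rightarrow\mathcal T$ be the $\mathbb P^1$-bundle of rank one quotients $U\rightarrow\Oc(1)$. It carries a subgroup $\mathcal G\subset\ker\mu$ of order $p$ with cotangent bundle $\Oc(1)$. A subgroup of prime order is isotropic \cite[\S23]{Mum}. Hence, as in \cite{MB81}, $\mu$ descends to a principal polarization of $A=B/\mathcal G$. We obtain a factorization
\begin{equation*}
\mu:B\xrightarrow{\ q\ }A\xrightarrow{\ \pi\ }B^\vee,\qquad\pi=q^\vee,
\end{equation*}
and a classifying morphism $\varphi:P\rightarrow\Sh$.

\begin{lemma}\label{lem:unique}
Let $A$ be a point of $\Sh$ with values in a field $K$, of $p$-rank $g-2$ and $a$-number $1$. It has exactly one geometric preimage under $\varphi$, and this preimage is defined over $K^{1/p}$. On each geometric fibre of $P\rightarrow\mathcal T$, the $a$-number is $1$ outside finitely many points.
\end{lemma}
\begin{proof}
A preimage is determined by the subgroup $\ker\pi\simeq\alpha_p$ of $A$. There is only one such subgroup $G$. It corresponds to the hyperplane $S\subset E_A$ with $S^{(p)}=V(E_A)$, so it is defined over $K^{1/p}$.

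Conversely, put $B=(A/G)^\vee$, let $\pi:A\rightarrow B^\vee$ be the projection, and set $q=\pi^\vee$ and $\mu=\pi q$. The Frobenius of $A$ factors through $\pi$, so its Verschiebung factors through $q$. Hence the line $\ker q^*$ is equal to $\ker V$. Over an algebraic closure, the part of $E_A$ where $V$ is nilpotent has dimension $2$ and $V$ does not vanish on it, so $\ker V\subset S$. The cokernel of $\mu^*=q^*\pi^*$ therefore has dimension $2$. As $\ker\mu$ has order $p^2$, it is killed by the Frobenius. It is self-dual, so it is isomorphic to $\alpha_p^2$, and we have found a preimage.

At a geometric point of $\mathcal T$, the local-local part of $B[p^\infty]$ has height $4$ and $a$-number $2$. It is the $p$-divisible group of a product of two supersingular elliptic curves. By \cite{Oor}, exactly $p^2+1$ of its quotients by a subgroup $\alpha_p$ have $a$-number $2$.
\end{proof}

By lemma \ref{lem:unique} and proposition \ref{prop:NO}, we have $\dim P\geq d-2$. We fix a smooth irreducible affine open subset $T\subset\mathcal T$ of dimension at least $d-3$, and we replace $P$ by its restriction to $T$. For a subbundle $S'\subset E_B$, we write $S'\cdot E_B$ for the image of $S'\otimes E_B$ in $\Sym^2E_B$.

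\begin{lemma}\label{lem:cotT}
The variety $T$ has dimension $d-3$, and there is an isomorphism $E'\cdot E_B\simeq\Omega^1_T$ which sends $\mu^*x\cdot y$ to $\KS_{B^\vee}(x,y)$.
\end{lemma}
\begin{proof}
The map $\KS_{B^\vee}$ is surjective, because $T$ is a subscheme of the moduli scheme and a deformation of a polarized abelian variety with level structure is determined by that of the abelian variety.

Since the $p$-rank is $g-2$ and $V$ vanishes on $U$, the map $V$ is bijective on $E'$ and $E_B=E'\oplus\ker V$. The Frobenius of $B$ factors through $\mu$, so the Verschiebung of $B^\vee$ does too, and $\ker\mu^*\subset\ker V$. Let $x$ be a section of $\ker\mu^*$. By symmetry, $\KS_{B^\vee}(x,\mu^*x')=\KS_{B^\vee}(x',\mu^*x)=0$ for all $x'$. We also have $\KS_{B^\vee}(x,y)=0$ if $V(y)=0$, since the conjugate filtrations of $B^\vee$ and $B$ are horizontal and annihilate each other.

Hence $\KS_{B^\vee}$ factors through $E'\otimes E_B$, and by symmetry through $E'\cdot E_B$. The latter is the kernel of $\Sym^2E_B\rightarrow\Sym^2U$, so it has rank $d-3$. As $\dim T\geq d-3$, the surjection $E'\cdot E_B\rightarrow\Omega^1_T$ is an isomorphism.
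\end{proof}

\begin{proposition}\label{prop:cotP}
We have $\Omega^1_{P/\Sh}\simeq E'\otimes\Oc(1)$. The natural map from the pullback of $\Omega^1_T$ to this sheaf is the projection $E'\cdot E_B\rightarrow E'\otimes U\rightarrow E'\otimes\Oc(1)$.
\end{proposition}
\begin{proof}
The sheaf $\Omega^1_{P/\Sh}$ is the cokernel of $\KS_A:\Sym^2E_A\rightarrow\Omega^1_P$. The image $q^*E_A$ is the kernel of $E_B\rightarrow\Oc(1)$. Put $S=\pi^*E_{B^\vee}$. The line bundle $Q=E_A/S$ is the cotangent bundle of $\ker\mu/\mathcal G$. It is the kernel of $U\rightarrow\Oc(1)$, so it has degree $-1$ on the fibres.

By \eqref{eq:funct}, we have $\KS_A(S\cdot E_A)=E'\cdot q^*E_A$ inside the pullback of $\Omega^1_T$. Hence $\KS_A$ induces a map $Q^{\otimes2}\rightarrow\Omega^1_{P/T}$ between line bundles of degree $-2$ on the fibres. On a fibre, $B$ is constant, and the computation of lemma \ref{lem:isog} shows that $E_A$ has degree $p-1$. This is prime to $p$, so the restriction of $\varphi$ to the fibre does not factor through the Frobenius and its differential is not zero.

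The map $Q^{\otimes2}\rightarrow\Omega^1_{P/T}$ is therefore an isomorphism. It follows that the cokernel of $\KS_A$ is $(E'\cdot E_B)/(E'\cdot q^*E_A)=E'\otimes\Oc(1)$.
\end{proof}

\subsection{Cutting the base}

\begin{lemma}\label{lem:cut}
Let $0\leq b\leq g-2$ and $x\in T(k)$. There is a smooth irreducible locally closed subvariety $Y\subset T$ of codimension $g-2-b$ through $x$ with the following property. On $P_Y=P\times_TY$, the kernel $\Fc$ of the differential of $P_Y\rightarrow\Sh$ is a vector bundle whose restriction to each fibre is $\Oc(-1)^{\oplus b}$.
\end{lemma}
\begin{proof}
Put $j=g-2-b$. If $j=0$, we take $Y=T$ and we use proposition \ref{prop:cotP}. We now assume that $j\geq1$.

The quotient $E'$ of $E_{B^\vee}$ is the cotangent bundle of the multiplicative part of $B^\vee[F]$, which is \'etale locally isomorphic to $\mu_p^{g-2}$. Let $T_1\rightarrow T$ be the finite \'etale cover that parametrizes its subgroups $C$ of order $p^b$. The cotangent bundle of $C$ is $E'/S'$ for a subbundle $S'$ of rank $j$. Let $f:B^\vee\rightarrow B_1=B^\vee/C$ be the projection. The image of $f^*$ is the preimage of $S'$ in $E_{B^\vee}$. The dual isogeny $f^\vee$ is \'etale, so $f^{\vee*}$ is an isomorphism. By \eqref{eq:funct} and lemma \ref{lem:cotT}, the image of $\KS_{B_1}$ is the subbundle $S'\cdot E_B$ of $\Omega^1_{T_1}$.

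The pullback of $\mu$ is a polarization of $B_1^\vee$, so $B_1^\vee$ defines a morphism from $T_1$ to a quasi-projective fine moduli scheme. A tangent vector is killed by this morphism exactly when it is orthogonal to $S'\cdot E_B$. Hence, at each point, the differentials of the functions pulled back from this moduli scheme span $S'\cdot E_B$.

Choose a point $x_1\in T_1$ above $x$, a basis $s_1,\dots,s_j$ of $S'$ at $x_1$, and a vector $w$ of $E_B$ at $x_1$ which is not in $E'$. After shrinking $T$ around $x$, we find functions $f_1,\dots,f_j$ on $T_1$ such that $df_i$ is a section of $S'\cdot E_B$ and
\begin{equation*}
f_i(x_1)=0,\qquad df_i(x_1)=s_i\cdot w.
\end{equation*}
Adding a $p$-th power to $f_1$, we may assume that $f_1$ does not vanish at the other points above $x$. Let $Y$ be the zero scheme of the $f_i$. It is smooth of codimension $j$ at $x_1$. It is finite and unramified over $T$, and $x_1$ is its only point above $x$. After shrinking $T$ again, $Y$ is smooth and irreducible and $Y\rightarrow T$ is a closed immersion.

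By proposition \ref{prop:cotP}, the sheaf $\Omega^1_{P_Y/\Sh}$ is the quotient of $E'\otimes\Oc(1)$ by the images of the $df_i$. These are $j$ sections of $S'\otimes\Oc(1)$. They are independent at a general point of the fibre over $x$, since $w$ gives a non-zero section of $\Oc(1)$. Hence $\Omega^1_{P_Y/\Sh}$ modulo its torsion is $(E'/S')\otimes\Oc(1)$, and $\Fc$ is the dual of this vector bundle.
\end{proof}

\begin{theorem}\label{th:upper}
Let $b$ be an integer with $0\leq b\leq g-2$ and $(p-1)b\leq2$. Then $\Sh$ contains a subvariety of codimension $g-b$ which is not of log general type. For $b=0$, it is birational to the product of a variety with $\mathbb P^1$.
\end{theorem}
\begin{proof}
Let $Y$ be as in lemma \ref{lem:cut}, let $Z$ be the closure of $\varphi(P_Y)$ and put $K=k(Z)$. By lemma \ref{lem:unique}, we have $K\subset k(P_Y)\subset K^{1/p}$. In particular
\begin{equation*}
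\dim Z=(d-3)-(g-2-b)+1=d-(g-b).
\end{equation*}
The sheaf $\Fc$ consists of the vector fields that kill $K$, so the degree of $k(P_Y)$ over $K$ is $p^b$. If $b=0$, then $Z$ is birational to $P_Y$, hence to $Y\times\mathbb P^1$.

Let $\rho:P_Y\rightarrow X_0$ be the quotient by $\Fc$, that is, the space $P_Y$ with the structure sheaf $\Oc_{P_Y}\cap K$. The variety $X_0$ is normal and quasi-projective, $\rho$ is finite, and $\varphi$ factors through a birational morphism $X_0\rightarrow Z$. By \eqref{eq:ekedahl} and lemma \ref{lem:cut}, the degree of $\rho^*K_{X_0}$ on a fibre of $P_Y\rightarrow Y$ is
\begin{equation*}
-2+(p-1)b\leq0.
\end{equation*}

Choose projective compactifications of $X_0$ and $Z$, and normalize the closure of the graph of $X_0\rightarrow Z$. This gives a model $(X,D)$ of $Z$ with $X_0\subset X^\circ$. If $K_X+D$ were big, a positive multiple of $\rho^*K_{X_0}$ would be equivalent to the sum of an ample divisor and an effective divisor on the smooth variety $P_Y$. It would then have positive degree on a general fibre. Hence $Z$ is not of log general type.
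\end{proof}

\begin{rmrk}
\begin{enumerate}
\item The corollary of the introduction follows from theorem \ref{th:lower} and from theorem \ref{th:upper}, with $b=0$ for $p\geq5$ and $b=\min(1,g-2)$ for $p=3$. The upper bound for $c(g,2)$ is the case $b=\min(2,g-2)$.
\item The point $x\in T$ is arbitrary, and $Z$ contains the image of the fibre over $x$. The union of the subvarieties $Z$ is therefore dense in a component of the locus of $p$-rank at most $g-2$.
\end{enumerate}
\end{rmrk}

\end{document}
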